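\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\chis}{\vec{\chi}^{\ast}}
\newcommand{\chif}{\vec{\chi}_f}

\title{Planar Digraphs of Large Digirth Are Nearly Acyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochst\"attler and Steiner conjectured that the star dichromatic number of planar digraphs tends to $1$ as their digirth grows. The best bound available so far was $2$, by a theorem of Li and Mohar, however large the digirth. We confirm that the limit is $1$ and determine the order of convergence. Our results are the following:
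\begin{itemize}
\item The vertex set of a planar digraph of digirth at least $9k+1$ can be partitioned into $k$ feedback vertex sets. Consequently, the supremum of the star dichromatic numbers of planar digraphs of digirth at least $g$ is $1+\Theta(1/g)$.
\item A planar digraph of digirth at least $g\ge 4$ has fractional dichromatic number at most $\frac{g-2}{g-3}$. This is optimal up to an additive error of $O(g^{-3})$.
\end{itemize}
For the first result, we represent a signed weighting of the arcs by non-crossing curves and show that many of these curves run in parallel. The strip which they form takes the place of the long induced paths found in planar graphs of large girth. The second result rests on the integrality of submodular flows.
\end{abstract}

All digraphs in this paper are finite and have no loops; parallel and anti-parallel arcs are permitted. Directed paths and cycles do not repeat vertices, whereas directed walks may. The \emph{digirth} of a digraph is the minimum length of a directed cycle, and is infinite if there is none. A vertex set is \emph{acyclic} if it contains the vertex set of no directed cycle. Its complement, which meets every directed cycle, is then a \emph{feedback vertex set}. Parts of a partition may be empty. For a real function $x$ and a subset $A$ of its domain, we put $x(A):=\sum_{a\in A}x(a)$. Plane digraphs are drawn on the oriented sphere, so that every arc has a left and a right side.

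The \emph{dichromatic number} of a digraph, due to \citet{NL82}, is the least number of acyclic sets covering its vertices. The 2-Colour-Conjecture of \citet{NL85} asserts that two sets suffice for planar digraphs of digirth at least $3$. This was proved for digirth at least $5$ by \citet{HM} and for digirth at least $4$ by \citet{LM}. The effect of a still larger digirth can only be seen through parameters which take values between $1$ and $2$.

\paragraph{Star Dichromatic Number}
The following parameter is a directed version of the circular chromatic number.

\begin{definition}[\citet{HS}]
Let $k\ge d\ge 1$ be integers. An \emph{acyclic $(k,d)$-colouring} of a digraph $D$ is a map $V(D)\to\mathbb{Z}_k$ under which any $d$ cyclically consecutive colours have an acyclic pre-image. The \emph{star dichromatic number} $\chis(D)$ is the infimum of $\frac{k}{d}$ over all such colourings.
\end{definition}

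The complement of $k-1$ consecutive colours is a single colour, which gives a useful reformulation.

\begin{observation}\label{reform}
For $k\ge 2$, the acyclic $(k,k-1)$-colourings of $D$ are exactly the ordered partitions of $V(D)$ into $k$ feedback vertex sets. If such a partition exists, then $\chis(D)\le\frac{k}{k-1}$.
\end{observation}

In the terminology of \citet{HSS}, these colourings are the \emph{circular homomorphisms} from $D$ to the directed cycle $\vec{C}_k$. Let $s(g)$ be the supremum of $\chis(D)$ over all planar digraphs $D$ of digirth at least $g$. The directed cycle of length $g$ shows that $s(g)\ge\frac{g}{g-1}$.

\begin{conjecture}[\citet{HS}]\label{conj}
We have $\lim_{g\to\infty}s(g)=1$.
\end{conjecture}

The precise bound $s(g)\le\frac{g-1}{g-2}$ was also proposed, see \citet[Conjecture~3]{HSS}. Its case $g=3$ is the 2-Colour-Conjecture. As explained below, it is slightly too strong for $g\ge 6$. To our knowledge, no bound better than $s(g)\le 2$ was known for any $g$. In particular, it was open whether any digirth forces three disjoint feedback vertex sets in a planar digraph.

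The undirected counterpart of Conjecture~\ref{conj} says that planar graphs of large girth have circular chromatic number close to $2$. It holds because such graphs contain a vertex of degree at most $1$ or a long path of vertices of degree $2$, see \citet{GGH}. This argument is not available for digraphs, since even a triangulation can have a strongly connected orientation of large digirth. In fact, the statement of Conjecture~\ref{conj} fails for the circular dichromatic number of \citet{Bokal}, as oriented wheels show \citep{HSS}.

\paragraph{Fractional Dichromatic Number}
The \emph{fractional dichromatic number} $\chif(D)$ is the minimum total weight of a non-negative weighting of the acyclic sets which covers every vertex with weight at least $1$. It satisfies $\chif(D)\le\chis(D)$ \citep{HS}, and linear programming duality gives
\begin{equation}\label{fracdual}
\chif(D)=\max\{c(V(D)) \;:\; c\ge 0,\ c(A)\le 1\text{ for every acyclic set }A\}.
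\end{equation}
Let $s_f(g)$ be the supremum of $\chif(D)$ over all planar digraphs of digirth at least $g$. The linear relaxation of the feedback vertex set problem has bounded integrality gap on planar digraphs \citep{GW}, and the bound $2.4$ of \citet{BY} yields $s_f(g)\le 1+\frac{2.4}{g-2.4}$.

\paragraph{Feedback Sets}
\citet{DPV} recently proved that a planar digraph with $n$ vertices and digirth $g\ge 3$ has a feedback vertex set of size at most $\frac{n-2}{g-2}$. They also gave almost matching examples.

\begin{theorem}[\citet{DPV}]\label{examples}
For $g=6$ and for every $g\ge 8$, there are infinitely many planar digraphs of digirth $g$ whose smallest feedback vertex set has size $\frac{g+2}{g^2}n+O(1)$, where $n$ is the number of vertices. For $g=7$, the same holds with $\frac{2}{11}n+O(1)$.
\end{theorem}

These ratios exceed $\frac{1}{g-1}$, so a constant weighting in (\ref{fracdual}) shows that $s(g)\ge s_f(g)>\frac{g-1}{g-2}$ for $g\ge 6$.

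For arcs in place of vertices, Woodall's conjecture predicts $g$ disjoint feedback arc sets in a planar digraph of digirth $g$. The work of \citet{CLR}, combined with the Four Colour Theorem, provides $\lfloor g/4\rfloor$. Disjoint feedback vertex sets give disjoint feedback arc sets, by passing from each vertex to the arcs entering it. There is no such passage in the other direction, since many of the arc sets may need the same vertex.

\section{Outline}
Our main results are collected in the following theorem.

\begin{theorem}\label{main}
Let $D$ be a planar digraph of digirth at least $g$.
\begin{itemize}
\item[(i)] If $g\ge 9k+1$ for an integer $k\ge 1$, then $V(D)$ can be partitioned into $k$ feedback vertex sets. In particular, $\chis(D)\le 1+\frac{9}{g-18}$ if $g\ge 19$.
\item[(ii)] If $g\ge 4$, then $\chif(D)\le 1+\frac{1}{g-3}$.
\end{itemize}
\end{theorem}

Part (i) proves Conjecture~\ref{conj} and shows that $s(g)=1+\Theta(1/g)$. Part (ii) and Theorem~\ref{examples} determine $s_f(g)$ up to an error of $O(g^{-3})$. Section~\ref{secdual} contains a counting lemma on cuts in the planar dual. Part (i) is proved in Section~\ref{secstar} and part (ii) in Section~\ref{secfrac}.

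\section{Tight Cuts in the Dual Digraph}\label{secdual}
A \emph{shore} of a digraph $H$ is a non-empty proper subset $U$ of $V(H)$ which is entered by no arc. We write $\delta(U)$ for the set of arcs leaving $U$. If $U,U'$ are shores with $U\cap U'\neq\emptyset$ and $U\cup U'\neq V(H)$, then $U\cap U'$ and $U\cup U'$ are shores. A \emph{terminal} of $H$ is a source or a sink.

Let $D$ be a strongly connected plane digraph with at least two vertices. Its faces are open discs, and every arc separates two distinct faces. The \emph{dual} $D^\ast$ has the faces as its vertices and, for every arc $e$ of $D$, an arc from the face on the left of $e$ to the face on the right of $e$. We identify this arc with $e$. The following facts are standard.

\begin{observation}\label{duality}
The digraph $D^\ast$ is connected, planar and acyclic. The faces on the left side of a directed cycle $C$ of $D$ form a shore $U$ of $D^\ast$ with $\delta(U)=E(C)$. Conversely, for every shore $U$ of $D^\ast$, the set $\delta(U)$ is a non-empty arc-disjoint union of directed cycles of $D$.
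\end{observation}

Given a weighting $z:E(H)\to\mathbb{Z}$, the \emph{excess} $b(v)$ of a vertex $v$ is the weight of the arcs leaving $v$ minus the weight of the arcs entering $v$. Thus $b(V(H))=0$, and $b(U)=z(\delta(U))$ for every shore $U$. The next lemma says that a minimal weighting has few vertices of non-zero excess. Its proof uses uncrossing and contraction of cuts, both familiar from the work of \citet{LY}.

\begin{lemma}\label{few}
Let $H$ be a connected acyclic planar digraph with at least two vertices, let $g>0$, and let $z:E(H)\to\mathbb{Z}$ satisfy $b(U)\ge g$ for every shore $U$. Call $U$ \emph{tight} if $b(U)=g$, and suppose that every arc leaves some tight shore. Let $L$ be the number of terminals, and let $N$ be the number of other vertices with non-zero excess. Then $N\le 2L-4$.
\end{lemma}

\begin{proof}
We use induction on the size of $V:=V(H)$.

Suppose first that some tight shore $U$ has $|U|\ge 2$ and $|V\setminus U|\ge 2$. Every component of $H[U]$ is a shore, so $H[U]$ is connected, as otherwise $b(U)\ge 2g$. Symmetrically, $H-U$ is connected. Let $H_1$ arise from $H$ by contracting $U$ to a source, and let $H_2$ arise by contracting $V\setminus U$ to a sink. Both digraphs are connected, acyclic, planar and smaller than $H$.

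The shores of $H_1$ correspond to the shores of $H$ which contain $U$ or are disjoint from $U$. We check that every arc $e$ of $H_1$ leaves a tight one. If the tail of $e$ lies in $U$, we take $U$. Otherwise both ends of $e$ lie outside $U$. Let $U'$ be a tight shore of $H$ which $e$ leaves. If $U\cap U'=\emptyset$, we take $U'$. If not, then $U\cap U'$ and $U\cup U'$ are shores, since the latter misses the head of $e$. From
\[
b(U\cap U')+b(U\cup U')=b(U)+b(U')=2g
\]
we see that $U\cup U'$ is tight, and $e$ leaves it. Hence $H_1$ satisfies the assumptions of the lemma, and by symmetry so does $H_2$. Every vertex of $H$ survives in exactly one of $H_1,H_2$, where it keeps its incident arcs, and the two new vertices are terminals. With the obvious notation, induction gives
\[
N=N_1+N_2\le 2(L_1+L_2)-8=2(L+2)-8=2L-4.
\]

In the remaining case, every tight shore is a single vertex or the complement of one. So every arc leaves a source of excess $g$ or enters a sink of excess $-g$. In particular, if $v$ is not a terminal, then all its in-neighbours are such sources and all its out-neighbours are such sinks. Suppose that $v$ has only one in-neighbour $s$ and only one out-neighbour $t$. Then $\{s,v\}$ and $V\setminus\{v,t\}$ are shores, so $g+b(v)\ge g$ and $g-b(v)\ge g$, which means $b(v)=0$. Each of the $N$ vertices in question is therefore adjacent to at least three terminals. If $N\ge 1$, the edge bound for simple bipartite planar graphs gives $3N\le 2(N+L)-4$, as required. If $N=0$, the claim follows from $L\ge 2$.
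\end{proof}

\section{The Star Dichromatic Number of Planar Digraphs}\label{secstar}
For the sake of induction, we prove a stronger statement, in which only some of the vertices are counted and coloured.

\begin{theorem}\label{marked}
Let $k\ge 1$, let $D$ be a planar digraph and let $W\subseteq V(D)$. If every directed cycle of $D$ contains at least $9k+1$ vertices of $W$, then $W$ can be coloured with $k$ colours such that every directed cycle contains all colours.
\end{theorem}

The plan is to find a strip in the drawing of $D$ and to colour its vertices so that every directed cycle traversing it in a given direction receives all colours. We then replace the interior of the strip in a way which destroys just these traversals, and apply induction.

The strip is found with the help of curves. A \emph{curve system} for a plane digraph $D$ is a second plane digraph $\Gamma$, whose arcs we call \emph{curves}. Its vertices lie inside faces of $D$, and its curves avoid $V(D)$ and meet the arcs of $D$ in finitely many proper crossings. A crossing is \emph{positive} if the curve passes from the left of the arc to its right, or equivalently, if the arc passes from the right of the curve to its left. Otherwise it is \emph{negative}. For a directed walk $Q$ in $D$, let $\langle Q\rangle$ be the number of positive crossings along $Q$ minus the number of negative ones. Describing planar flows by non-crossing curves and counting their parallel classes is a standard device, compare \citet{Schrijver}.

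\begin{lemma}\label{curves}
Let $k$, $D$ and $W$ be as in Theorem~\ref{marked}, where $D$ is plane, strongly connected and has at least two vertices. Put $g:=9k+1$. There is a curve system $\Gamma$ with the following properties.
\begin{itemize}
\item[(i)] If an arc of $D$ carries a positive crossing, then it carries no other crossing, and its head lies in $W$.
\item[(ii)] Every directed cycle $C$ of $D$ satisfies $\langle C\rangle\ge g$.
\item[(iii)] There are distinct curves $\gamma_0,\ldots,\gamma_k$ with a common tail and a common head such that, for $i=1,\ldots,k$, the open disc $\Lambda_i$ between the left side of $\gamma_{i-1}$ and the right side of $\gamma_i$ is a face of $\Gamma$. Moreover, $\gamma_0$ has a positive crossing.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w(e):=1$ if the head of the arc $e$ lies in $W$, and $w(e):=0$ otherwise. Consider all weightings $z:E(D)\to\mathbb{Z}$ such that $z\le w$ and every directed cycle has weight at least $g$. Negative values are allowed. The weighting $w$ is one of them. As every arc lies on a directed cycle, all of them satisfy $z\ge g-|V(D)|$, so we can choose $z$ with $z(E(D))$ minimum. Then every arc lies on a directed cycle of weight exactly $g$. By Observation~\ref{duality}, Lemma~\ref{few} applies to $D^\ast$ and $z$. Let $b$, $L$ and $N$ be as in that lemma. Every terminal $f$ has $|b(f)|\ge g$, because $\{f\}$ or its complement is a shore.

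Mark $|z(e)|$ points in the interior of each arc $e$. At these points a curve is to cross $e$, positively if $z(e)>0$ and negatively if $z(e)<0$. Each marked point is thereby an exit of one face and an entrance of another, and the number of exits of a face $f$ minus the number of its entrances is $b(f)$. As long as $f$ has unjoined points of both kinds, choose an entrance and an exit which are consecutive among the unjoined points along the boundary of $f$. Join them inside $f$ by a path following the boundary and avoiding the earlier paths. In the end, $|b(f)|$ points of one kind remain, all accessible from one region of $f$. If $b(f)\neq 0$, place a vertex $p_f$ in this region and join it to the remaining points by paths meeting only in $p_f$.

These pieces combine to closed curves and to curves leading from a vertex $p_f$ with $b(f)>0$ to a vertex $p_{f'}$ with $b(f')<0$. Delete the closed curves and let $\Gamma$ be what remains. Property (i) follows from $z\le w\le 1$. A closed curve crosses a directed cycle $C$ equally often in both directions, so $\langle C\rangle=z(E(C))\ge g$. This is (ii).

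The plane digraph $\Gamma$ is bipartite and has $n:=L+N$ vertices, none of them isolated. Call a face of $\Gamma$ a \emph{lens} if its boundary is a cycle formed by two curves. These two curves have the same tail and the same head. We look for $k+1$ curves at a terminal such that consecutive ones bound a lens. If $n=2$, both vertices belong to terminals, there are at least $g$ curves, and all faces are lenses. So we may assume that $n\ge 3$.

Call two curves equivalent if they are linked by a sequence of lenses, and call the equivalence classes \emph{bundles}. The lenses of a bundle cannot close up cyclically, as they would then fill the sphere and force $n=2$. Hence, if $\Gamma$ has $m$ curves and $\ell$ lenses, it has $m-\ell$ bundles. Let $r$ be the number of faces which are not lenses. Each of them has boundary length at least $4$, so $2m\ge 2\ell+4r$. Euler's formula gives
\[
2\le n-m+\ell+r\le n-\tfrac12(m-\ell).
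\]
Thus there are at most $2n-4$ bundles, with at most $4L+4N-8$ ends in total. At least $N$ of these ends are not at terminals. By Lemma~\ref{few}, the number of ends at terminals is at most
\[
4L+3N-8\le 10L-20<10L.
\]
Some terminal is therefore incident with at most $9$ bundles. It is incident with at least $9k+1$ curves, so one of these bundles contains at least $k+1$ curves.

In both cases we obtain consecutive curves $\gamma_0,\ldots,\gamma_k$ at a terminal $f$, which we number from right to left. If $f$ is a source of $D^\ast$, then it lies on the left of all its boundary arcs, and the first crossing of $\gamma_0$ is positive. If $f$ is a sink, the last crossing of $\gamma_0$ is positive. This proves (iii).
\end{proof}

The next lemma supplies the new interior of the strip. It is similar in spirit to the realisation of distances between the vertices of one face by \citet{CT}. Two pairs of points on a circle \emph{interlace} if the four points are distinct and each pair separates the other.

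\begin{lemma}\label{chords}
Let $P$ and $P'$ be disjoint finite sets on the boundary of a closed disc, and let $R\subseteq P\times P'$. Suppose that $(p,q')\in R$ whenever $(p,q),(p',q')\in R$ interlace. Then there is an acyclic digraph $G$, drawn in the disc and meeting its boundary exactly in the vertices $P\cup P'$, with the following properties. No arc enters $P$ or leaves $P'$, and $G$ has a directed path from $p\in P$ to $q\in P'$ if and only if $(p,q)\in R$.
\end{lemma}

\begin{proof}
We may assume that the disc is round. For every $(p,q)\in R$, draw the straight chord from $p$ to $q$, and turn all crossing points of chords into vertices. Every pair in $R$ is now joined by a directed path.

For the converse, fix $p\in P$, let $R(p):=\{q:(p,q)\in R\}$, and let $K$ be the convex hull of $\{p\}\cup R(p)$. We claim that if the chord of a pair $(p',q')\in R$ meets $K$, then $q'\in R(p)$. Otherwise $p'\neq p$, and the line through $p'$ and $q'$ contains no point of $\{p\}\cup R(p)$. Since this line meets $K$, it separates $p$ from some $q\in R(p)$. Then $(p,q)$ and $(p',q')$ interlace, so $q'\in R(p)$ after all.

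By the claim and by convexity, every arc whose tail lies in $K$ is contained in $K$. A directed path starting at $p$ therefore stays in $K$, and $K\cap P'=R(p)$.

Finally, contract every strong component to a single vertex and delete the loops. No vertex of $P\cup P'$ lies on a directed cycle, so this can be done in the interior of the disc. It makes the digraph acyclic and does not affect reachability between $P$ and $P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{marked}]
Put $g:=9k+1$. We use induction on $|W|$. If $W=\emptyset$, then $D$ has no directed cycle. Since the strong components can be treated separately, we may assume that $D$ is plane, strongly connected and has at least two vertices. Choose $\Gamma$, $\gamma_0,\ldots,\gamma_k$ and $\Lambda_1,\ldots,\Lambda_k$ as in Lemma~\ref{curves}. The \emph{strip} $S$ is the open disc which is bounded by $\gamma_0\cup\gamma_k$ and contains $\Lambda_1,\ldots,\Lambda_k$. Its closure $\overline{S}$ meets $\Gamma$ only in $\gamma_0,\ldots,\gamma_k$.

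Give colour $i$ to all vertices of $W\cap\Lambda_i$, and put $W':=W\setminus S$. By Lemma~\ref{curves}(i), an arc which crosses $\gamma_{i-1}$ positively has its head in $W\cap\Lambda_i$. Some arc crosses $\gamma_0$ positively, so $|W'|<|W|$.

\medskip\noindent\emph{Passages.}
Subdivide the arcs of $D$ at their crossings with $\gamma_0\cup\gamma_k$. Let $P$ be the set of new vertices at which an arc enters $S$, and $P'$ the set of those at which an arc leaves $S$. We regard closed directed walks of $D$ as walks in the subdivision, and conversely. A \emph{passage} is a directed path from $P$ to $P'$ which lies in $S$ except for its ends. It is \emph{rising} if it starts on $\gamma_0$ and ends on $\gamma_k$. We record three facts.
\begin{itemize}
\item[(a)] A rising passage contains vertices of all $k$ colours.
\item[(b)] On a passage which is not rising, the signs of all crossings, including those at its two ends, have sum at most $0$.
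\item[(c)] No directed cycle of $D$ lies in $S$.
\end{itemize}
Indeed, a rising passage crosses each of $\gamma_0,\ldots,\gamma_{k-1}$ positively, which gives (a). Next, assign level $i$ to $\Lambda_i$, level $0$ to the right side of $\gamma_0$ and level $k+1$ to the left side of $\gamma_k$. A positive crossing in $\overline{S}$ raises the level by one, and a negative crossing lowers it by one. The sum in (b) is therefore $0$ or $-(k+1)$. For the same reason, a directed cycle $C$ in $S$ would have $\langle C\rangle=0$, contrary to Lemma~\ref{curves}(ii).

\medskip\noindent\emph{Replacing the strip.}
Let $R\subseteq P\times P'$ consist of the pairs of ends of the passages which are not rising. Suppose that $(p,q),(p',q')\in R$ interlace. By planarity, two corresponding passages share a vertex in $S$, so there is a passage from $p$ to $q'$. If it were rising, we would have $p\in\gamma_0$ and $q'\in\gamma_k$, and hence $q\in\gamma_0$ and $p'\in\gamma_k$ by the definition of $R$. But then the two pairs would not interlace. Thus $(p,q')\in R$, and Lemma~\ref{chords} yields an acyclic digraph $G$ in $\overline{S}$. Let $D'$ be the planar digraph obtained from the subdivision of $D$ by deleting everything in $S$ and inserting $G$.

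We claim that every directed cycle $C'$ of $D'$ contains at least $g$ vertices of $W'$. As $G$ is acyclic, $C'$ is not contained in $G$. Each maximal subpath of $C'$ in $G$ joins a pair in $R$. Replace each such subpath by a passage with the same ends, which is not rising. This gives a closed directed walk $Q$ of positive length in $D$. It decomposes into directed cycles, so $\langle Q\rangle\ge g$. By (b), the crossings in $\overline{S}$ contribute at most $0$ to $\langle Q\rangle$. Hence $Q$ passes through at least $g$ positive crossings outside $\overline{S}$, where it coincides with $C'$. By Lemma~\ref{curves}(i), an arc of $D$ carrying one of them has no other crossing. Such an arc lies entirely outside $\overline{S}$, so it is an arc of $C'$ with its head in $W'$. We obtain $g$ distinct arcs of this kind, which proves the claim.

\medskip\noindent\emph{Completing the colouring.}
By induction, $W'$ has a colouring under which every directed cycle of $D'$ contains all $k$ colours. Now all of $W$ is coloured. Let $C$ be a directed cycle of $D$. If $C$ contains a rising passage, it has all colours by (a). Otherwise, replace every passage of $C$ by a directed path in $G$ with the same ends. By (c), the result is a closed directed walk of positive length in $D'$, and so it contains a directed cycle of $D'$. This cycle has vertices of all colours in $W'$, and these vertices lie on $C$.
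\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
The first assertion is Theorem~\ref{marked} with $W=V(D)$. For $g\ge 19$, take $k:=\lfloor\frac{g-1}{9}\rfloor$. Then $k\ge 2$ and $k-1\ge\frac{g-18}{9}$, so Observation~\ref{reform} gives $\chis(D)\le 1+\frac{1}{k-1}\le 1+\frac{9}{g-18}$.
\end{proof}

\section{The Fractional Dichromatic Number of Planar Digraphs}\label{secfrac}
In the fractional setting, no constant factor has to be lost. We use the following special case of the integrality theorem for submodular flows. Here $\delta_F^+(U)$ and $\delta_F^-(U)$ are the sets of arcs of $F$ leaving and entering $U$.

\begin{theorem}[\citet{EG}]\label{subflow}
Let $F$ be a digraph, and let $\mathcal{U}$ be a family of subsets of $V(F)$ which contains $U\cap U'$ and $U\cup U'$ whenever $U,U'\in\mathcal{U}$, $U\cap U'\neq\emptyset$ and $U\cup U'\neq V(F)$. For every $c:E(F)\to\mathbb{R}_{\ge 0}$, the linear program
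\begin{equation}\label{lp}
\min\Big\{\sum_{a\in E(F)}c(a)y(a)\;:\; y\ge 0,\ \ y(\delta_F^+(U))-y(\delta_F^-(U))\ge 1\text{ for all }U\in\mathcal{U}\Big\}
\end{equation}
has an integral optimal solution, provided it is feasible.
\end{theorem}

For constant $c$, the next theorem is due to \citet{DPV}, with $n-2$ in place of $n$. The use of Euler's formula below corresponds to their count for normal sets of cycles, which we apply to every level set of an optimal dual solution.

\begin{theorem}\label{weighted}
Let $D$ be a planar digraph of digirth at least $g\ge 3$, and let $c:V(D)\to\mathbb{R}_{\ge 0}$. Then $D$ has a feedback vertex set $X$ with $c(X)\le\frac{c(V(D))}{g-2}$.
\end{theorem}

\begin{proof}
We may again assume that $D$ is plane, strongly connected and has at least two vertices. Let $\mathcal{U}$ be the family of shores of $D^\ast$. Define a digraph $F$ on the faces of $D$ as follows. For every vertex $v$ and every ordered pair $(f,f')$ of distinct faces incident with $v$, add an arc from $f$ to $f'$ which has cost $c(v)$ and is said to \emph{belong to} $v$. The program (\ref{lp}) is feasible: for each arc of $D^\ast$, put one unit on an arc of $F$ with the same tail and head. Let $\mu$ be its optimal value.

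Take an integral optimal solution $y$ from Theorem~\ref{subflow}, and let $X$ be the set of vertices to which an arc $a$ with $y(a)\ge 1$ belongs. Then $c(X)\le\mu$. For every directed cycle $C$, some such arc leaves the shore formed by the faces on the left side of $C$. The vertex to which it belongs is incident with faces on both sides of $C$, and so lies on $C$. Thus $X$ is a feedback vertex set, and it remains to prove $(g-2)\mu\le c(V(D))$.

By linear programming duality, there are numbers $\lambda_U\ge 0$, $U\in\mathcal{U}$, with sum $\mu$ such that the function $h(f):=\sum_{U\ni f}\lambda_U$ satisfies
\begin{equation}\label{range}
h(f)-h(f')\le c(v)\qquad\text{whenever the faces $f,f'$ are incident with $v$.}
\end{equation}
The function $h$ does not increase along the arcs of $D^\ast$. Hence $Z_t:=\{f:h(f)>t\}$ is a shore for every $t$ in $I:=[\min h,\max h)$. Let $B_t$ be the plane subdigraph of $D$ formed by the arcs in $\delta(Z_t)$ and their ends, and let it have $n_t$ vertices and $m_t$ arcs.

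The faces of $B_t$ correspond to the components of $D^\ast-\delta(Z_t)$. Each such component is a shore or the complement of a shore. By Observation~\ref{duality}, every face of $B_t$ therefore has at least $g$ arcs on its boundary. So $B_t$ has at most $2m_t/g$ faces, and Euler's formula gives $n_t\ge(1-\frac{2}{g})m_t$.

By (\ref{range}), the values $t$ with $v\in V(B_t)$ lie in an interval of length at most $c(v)$. An arc of $D^\ast$ from $f$ to $f'$ lies in $\delta(Z_t)$ for an interval of length $h(f)-h(f')$, and this is the sum of $\lambda_U$ over the shores which the arc leaves. Consequently,
\[
c(V(D))\ge\int_I n_t\,dt\ge\Big(1-\frac2g\Big)\int_I m_t\,dt=\Big(1-\frac2g\Big)\sum_{U\in\mathcal{U}}\lambda_U|\delta(U)|\ge(g-2)\mu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $c$ attain the maximum in (\ref{fracdual}), and let $X$ be as in Theorem~\ref{weighted}. Since $V(D)\setminus X$ is acyclic, we have $1\ge c(V(D)\setminus X)\ge\frac{g-3}{g-2}\,\chif(D)$.
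\end{proof}

Applying (\ref{fracdual}) with a constant weighting to the digraphs of Theorem~\ref{examples} gives an almost matching lower bound.

\begin{corollary}
For every $g\ge 8$,
\[
\frac{g-2}{g-3}-\frac{4}{(g-3)(g-2)(g+1)}=\frac{g^2}{g^2-g-2}\;\le\; s_f(g)\;\le\;\frac{g-2}{g-3}.
\]
\end{corollary}

\section{Conclusive Remarks}
Some restriction on the digraph is needed in Theorem~\ref{main}, since there are digraphs whose digirth and dichromatic number are both arbitrarily large \citep{Bokal}.

We do not expect the constant $9$ to be optimal, and our arguments leave the 2-Colour-Conjecture open. Theorem~\ref{weighted} suggests the following corrected form of the bound proposed by Hochst\"attler and Steiner.

\begin{conjecture}
The vertex set of every planar digraph of digirth at least $g\ge 3$ can be partitioned into $g-2$ feedback vertex sets.
\end{conjecture}

The case $g=4$ is the theorem of \citet{LM}, and Theorem~\ref{weighted} is the fractional relaxation. By Theorem~\ref{examples}, the number $g-2$ would be best possible for every $g\ge 6$. The conjecture would also imply Woodall's conjecture for planar digraphs up to an additive error of $2$.

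\citet{HSS} showed that it is NP-complete to decide whether an oriented planar graph $D$ satisfies $\chis(D)\le\frac32$. By Theorem~\ref{main}(i) with $k=3$, the answer is always positive once the digirth is at least $28$. Our proof does not directly yield an efficient way of finding the colouring, because each application of Lemma~\ref{chords} may enlarge the digraph.

\begin{problem}
Given a planar digraph of digirth at least $9k+1$, can a partition into $k$ feedback vertex sets be found in polynomial time?
\end{problem}

\begin{thebibliography}{99}

\bibitem[Berman and Yaroslavtsev(2012)]{BY}
P.~Berman and G.~Yaroslavtsev.
Primal-dual approximation algorithms for node-weighted network design in planar graphs.
In \emph{APPROX/RANDOM 2012}, Lecture Notes in Computer Science 7408, 50--60, 2012.

\bibitem[Bokal et~al.(2004)]{Bokal}
D.~Bokal, G.~Fijav\v{z}, M.~Juvan, P.~M. Kayll and B.~Mohar.
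The circular chromatic number of a digraph.
\emph{J. Graph Theory}, 46:227--240, 2004.

\bibitem[Chen and Tan(2025)]{CT}
Y.~Chen and Z.~Tan.
Paths and intersections: characterization of quasi-metrics in directed Okamura--Seymour instances.
In \emph{Proceedings of SODA}, 2025.

\bibitem[Cornu\'ejols et~al.(2023)]{CLR}
G.~Cornu\'ejols, S.~Liu and R.~Ravi.
Approximately packing dijoins via nowhere-zero flows.
arXiv:2311.04337, 2023.

\bibitem[Dreyer et~al.(2026)]{DPV}
S.~Dreyer, A.~Pinlou and P.~Valicov.
Feedback vertex sets of planar digraphs with fixed digirth.
arXiv:2605.12279, 2026.

\bibitem[Edmonds and Giles(1977)]{EG}
J.~Edmonds and R.~Giles.
A min-max relation for submodular functions on graphs.
\emph{Ann. Discrete Math.}, 1:185--204, 1977.

\bibitem[Galluccio et~al.(2001)]{GGH}
A.~Galluccio, L.~A. Goddyn and P.~Hell.
High-girth graphs avoiding a minor are nearly bipartite.
\emph{J. Combin. Theory Ser. B}, 83:1--14, 2001.

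\bibitem[Goemans and Williamson(1998)]{GW}
M.~X. Goemans and D.~P. Williamson.
Primal-dual approximation algorithms for feedback problems in planar graphs.
\emph{Combinatorica}, 18:37--59, 1998.

\bibitem[Harutyunyan and Mohar(2017)]{HM}
A.~Harutyunyan and B.~Mohar.
Planar digraphs of digirth five are 2-colorable.
\emph{J. Graph Theory}, 84:408--427, 2017.

\bibitem[Hochst\"attler et~al.(2020)]{HSS}
W.~Hochst\"attler, F.~Schr\"oder and R.~Steiner.
On the complexity of digraph colourings and vertex arboricity.
\emph{Discrete Math. Theor. Comput. Sci.}, 22(1):\#4, 2020.

\bibitem[Hochst\"attler and Steiner(2018)]{HS}
W.~Hochst\"attler and R.~Steiner.
The star dichromatic number.
arXiv:1809.00142, 2018.

\bibitem[Li and Mohar(2017)]{LM}
Z.~Li and B.~Mohar.
Planar digraphs of digirth four are 2-colorable.
\emph{SIAM J. Discrete Math.}, 31:2201--2205, 2017.

\bibitem[Lucchesi and Younger(1978)]{LY}
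C.~L. Lucchesi and D.~H. Younger.
A minimax theorem for directed graphs.
\emph{J. London Math. Soc. (2)}, 17:369--374, 1978.

\bibitem[Neumann-Lara(1982)]{NL82}
V.~Neumann-Lara.
The dichromatic number of a digraph.
\emph{J. Combin. Theory Ser. B}, 33:265--270, 1982.

\bibitem[Neumann-Lara(1985)]{NL85}
V.~Neumann-Lara.
Vertex colourings in digraphs. Some problems.
Technical report, University of Waterloo, 1985.

\bibitem[Schrijver(1994)]{Schrijver}
A.~Schrijver.
Finding $k$ disjoint paths in a directed planar graph.
\emph{SIAM J. Comput.}, 23:780--788, 1994.

\end{thebibliography}

\end{document}
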